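\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Energy decay with nonlinear damping]{A short proof of energy decay
for the wave equation with nonlinear damping in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Daoulatli's logarithmic and polynomial energy decay
estimates for the wave equation with localized nonlinear damping in an
exterior domain. The proof also enlarges the range of polynomial rates.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $d\geq 1$ and let $\Omega \subset \mathbb{R}^{d}$ be the complement of a
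compact obstacle $O$ whose boundary $\Gamma $ is smooth. We write
$B_{R}=\{|x|<R\}$ and fix $r_{0}$ with $O\subset B_{r_{0}}$. We study the
real solutions of
\begin{equation}
\left\{
\begin{array}{ll}
\partial _{t}^{2}u-\Delta u+a(x)g(\partial _{t}u)=0 & \text{in }
\mathbb{R}_{+}\times \Omega , \\
u=0 & \text{on }\mathbb{R}_{+}\times \Gamma , \\
(u,\partial _{t}u)|_{t=0}=(u_{0},u_{1}), &
\end{array}
\right.  \label{system}
\end{equation}
where $0\leq a\in L^{\infty }(\Omega )$, $g(v)=|v|^{r-1}v$ and
$1<r\leq 1+\frac{2}{d}$. The data $(u_{0},u_{1})$ always belong to
$(H^{2}(\Omega )\cap H_{0}^{1}(\Omega ))\times H_{0}^{1}(\Omega )$, and
$\Vert \cdot \Vert $ is the norm of $L^{2}(\Omega )$.

By the classical theory of monotone damping \cite{LS}, problem
\eqref{system} has exactly one solution
\begin{equation*}
u\in L_{loc}^{\infty }(\mathbb{R}_{+},H^{2}(\Omega ))\cap
W_{loc}^{1,\infty }(\mathbb{R}_{+},H_{0}^{1}(\Omega ))\cap
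W_{loc}^{2,\infty }(\mathbb{R}_{+},L^{2}(\Omega )).
\end{equation*}
Its energy density, energy and dissipation are
\begin{equation*}
e=\frac{|\nabla u|^{2}+|\partial _{t}u|^{2}}{2},\qquad
E_{u}(t)=\int_{\Omega }e(t,x)\,dx,\qquad
D(t)=\int_{\Omega }a|\partial _{t}u|^{r+1}dx,
\end{equation*}
and the same theory gives, for almost every $t$,
\begin{gather}
E_{u}^{\prime }(t)=-D(t),  \label{energy} \\
\Vert \partial _{t}^{2}u(t)\Vert ^{2}+\Vert \nabla \partial _{t}u(t)\Vert
^{2}\leq \Vert \Delta u_{0}-ag(u_{1})\Vert ^{2}+\Vert \nabla u_{1}\Vert ^{2}.
\label{high energy}
\end{gather}

We first recall some results for $\Omega =\mathbb{R}^{d}$ and a damping that
acts everywhere; a fuller account is in \cite{D}. For the Klein--Gordon
equation with $r<1+\frac{2}{d}$, the energy is $O(t^{-\gamma })$ whenever
$\gamma <\min (1,\frac{d+2-dr}{r-1})$. This is due to Nakao \cite{N1} for
data with compact support and to Mochizuki and Motai \cite{MM} for data in
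weighted spaces.

For the wave equation, logarithmic decay was proved in \cite{MM}. For data
with compact support, Todorova and Yordanov \cite{TY} obtained a polynomial
rate when $d\geq 3$ and $r$ lies in a smaller range, and Wakasa and Yordanov
\cite{WY} reached every $\gamma <\min (\frac{1}{2},\frac{3-r}{r-1})$ when
$d=1$.

In exterior domains, Jung and Nakao \cite{JN} treated dampings that are
linear near infinity, and Nakao \cite{N2} treated equations with an absorbing
term. The decay estimates for \eqref{system} itself are due to Daoulatli
\cite{D}, who had studied the linear damping in \cite{Dlin}. Our purpose is
to prove the three theorems of \cite{D} by one short argument. We work under
the hypotheses of that paper.

\begin{description}
\item[Hyp A] For some $L>r_{0}$ and $\epsilon _{0}>0$, one has
$a\geq \epsilon _{0}$ on $\{|x|\geq L\}$.
\end{description}

\begin{definition}
Let $U\subset \mathbb{R}^{d}$ be open with smooth boundary. A relatively open
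set $\omega \subset \overline{U}$ satisfies the Geometric Control Condition
(GCC) in $U$ if, for some $T_{0}>0$, all unit speed generalized geodesics of
$\overline{U}$ starting at time $0$ meet $\omega $ before time $T_{0}$.
\end{definition}

From now on $\omega $ is a relatively open subset of $\overline{\Omega }$
(for instance an open subset of $\Omega $) on which $a\geq \epsilon _{0}$. We
put
\begin{equation*}
q(x)=(1+|x|^{2})^{\frac{1}{2}},\qquad p=\left\{
\begin{array}{ll}
2(r+1) & \text{if }d\leq 3, \\
\frac{2d}{d-2} & \text{if }d\geq 4,
\end{array}
\right.
\end{equation*}
and measure the data by
\begin{equation*}
N=\Vert u_{0}\Vert _{H^{2}}^{2}+\Vert u_{1}\Vert _{H^{1}}^{2}+\Vert
u_{1}\Vert _{H^{1}}^{2r},\qquad
I=1+N+N^{\frac{p}{2}}+\Vert u_{0}\Vert _{L^{r+1}}^{r+1}.
\end{equation*}
Constants never depend on $t$ or on the solution. Since $2<r+1<2r<p$ and
$H_{0}^{1}(\Omega )\hookrightarrow L^{2}(\Omega )\cap L^{p}(\Omega )$, it
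follows from \eqref{energy} and \eqref{high energy} that
\begin{equation}
\int_{\Omega }|\partial _{t}u(t)|^{p}dx\leq CN^{\frac{p}{2}}\leq CI.
\label{Lp}
\end{equation}

The first result concerns logarithmic weights.

\begin{theorem}
\label{thm log}Suppose Hyp A, and GCC for $\omega $ in $\Omega $. Let
$\gamma >0$; if $r=1+\frac{2}{d}$, suppose also that
$\gamma <\frac{2}{r-1}$. There is a constant $C_{0}$ such that
\begin{equation*}
E_{u}(t)\leq C_{0}\left( \ln (2+t)\right) ^{-\gamma }I_{0},\qquad t\geq 0,
\end{equation*}
for each solution of \eqref{system} with
\begin{equation*}
I_{0}=I+\int_{\Omega }\left( \ln (1+q)\right) ^{\gamma }\left( |\nabla
u_{0}|^{2}+|u_{1}|^{2}\right) dx<\infty .
\end{equation*}
\end{theorem}

Below the critical exponent, polynomial weights are allowed.

\begin{theorem}
\label{thm poly}Suppose Hyp A, and GCC for $\omega $ in $\Omega $. Let
$1<r<1+\frac{2}{d}$, $\alpha >0$ and
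\begin{equation}
0<\gamma \leq 1,\qquad \gamma <\min \left( \frac{d+2-dr}{r-1},
\frac{p-2r}{r-1}\right) .  \label{range}
\end{equation}
There is a constant $C_{1}$ such that
\begin{equation*}
E_{u}(t)\leq C_{1}(1+\alpha t)^{-\gamma }I_{1},\qquad t\geq 0,
\end{equation*}
for each solution of \eqref{system} with
\begin{equation*}
I_{1}=I+\int_{\Omega }(1+\alpha q)^{\gamma }\left( |\nabla
u_{0}|^{2}+|u_{1}|^{2}\right) dx<\infty .
\end{equation*}
\end{theorem}

For data with compact support this takes the following form.

\begin{theorem}
\label{thm compact}Under the hypotheses of Theorem \ref{thm poly}, let $R>0$.
There is a constant $C_{2}$ such that
\begin{equation*}
E_{u}(t)\leq C_{2}\left( \frac{R}{R+\alpha t}\right) ^{\gamma }I,\qquad
t\geq 0,
\end{equation*}
for each solution of \eqref{system} whose data are supported in $B_{R}$. The
constant is uniform for $R$ bounded away from zero.
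\end{theorem}

\begin{remark}
\begin{enumerate}
\item Theorem \ref{thm log} is \cite[Theorem 1]{D}. Theorems 2 and 3 of
\cite{D} are stated for particular values of $\alpha $, and in place of
$\gamma \leq 1$ they require $\gamma <\tau (r,\lambda )$ and
$\gamma <\tau _{1}(r,\lambda )$ respectively, for some $\lambda >0$. With
$\mu =1+\lambda $, these thresholds simplify to
\begin{equation*}
\tau =\frac{r}{1+S},\qquad \tau _{1}=\frac{2r}{2+S},\qquad
S=\mu ^{-\frac{2r^{2}-1}{r+1}}+r\mu ^{\frac{2r+1}{r+1}}.
\end{equation*}
The weighted arithmetic--geometric mean inequality gives
$S\geq (r+1)\mu ^{1/(r+1)}>r+1$. Hence $\tau <\frac{r}{r+2}<1$ and
$\tau _{1}<\frac{2r}{r+3}<1$, so Theorems \ref{thm poly} and
\ref{thm compact} contain those results.

\item For $d\leq 3$ the bound involving $p$ in \eqref{range} is redundant,
and we obtain the range recalled above for the Klein--Gordon equation.

\item The proofs apply unchanged when $O$ is empty, in every dimension.
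\end{enumerate}
\end{remark}

The difficulty is that the energy does not control $\Vert u\Vert $, while $u$
itself appears both when the equation is localized and when it is multiplied
by $u$. In \cite{D} this is handled with weights depending on $t$ and $x$, a
weighted observability estimate for the local energy proved by contradiction,
and a separate functional for each theorem.

We use two observations instead. The first is that, after an elliptic
correction, the localization error involves only $\partial _{t}u$, so the
\emph{kinetic} energy is observable with no remainder (Proposition
\ref{prop obs}). The second is an inequality between real numbers (Lemma
\ref{lemma real}) which keeps track of the sign of $g(\partial _{t}u)u$. It
shows that the kinetic energy controls the whole energy on time average.
Neither step contains the weight that determines the rate. That weight is a
function of $t$ alone and is inserted afterwards by an integration by parts.

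Several ingredients are borrowed. The functional $X$ of Lemma \ref{lemma X}
has the same four kinds of terms as those of \cite{D}, and the use of
\eqref{Lp} to handle $|\partial _{t}u|^{2r}$ also follows \cite{D}. The
reduction to $\Omega \cap B_{2L}$ is as in \cite{Dlin}. Absorbing
$|\partial _{t}u|^{2}$ into the dissipation at the price of a volume factor
goes back to \cite{N1,MM}. The comparison with a free wave is Haraux's
argument \cite{H}, and the elliptic correction is a form of the familiar
shift of observability from $H_{0}^{1}\times L^{2}$ to $L^{2}\times H^{-1}$
(see e.g.\ \cite{LLTT}). Apart from the well-posedness recalled above, the
only result we quote is the observability of the free wave equation in a
bounded domain, on which \cite{D} also relies.

Section 2 contains the observability estimate. In Section 3 we prove a decay
estimate for a general concave weight and deduce Theorem \ref{thm log}.
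Theorems \ref{thm poly} and \ref{thm compact} follow in Sections 4 and 5.

\section{Observability estimate}

We begin with the usual finite speed of propagation. It is the only way in
which the decay of the data at infinity will enter.

\begin{proposition}
\label{prop cone}Each solution of \eqref{system} satisfies
\begin{equation*}
\int_{\Omega \cap \{|x|>2t\}}e(t,x)\,dx\leq
\int_{\Omega \cap \{|x|>t\}}e(0,x)\,dx,\qquad t\geq 0.
\end{equation*}
\end{proposition}

\begin{proof}
Let $\phi :\mathbb{R}\rightarrow [0,1]$ be smooth and nondecreasing, with
$\phi ^{\prime }$ bounded. Multiplying the equation by
$\phi (|x|-t)\partial _{t}u\in H_{0}^{1}(\Omega )$ gives
\begin{equation*}
\frac{d}{dt}\int_{\Omega }\phi (|x|-t)\,e\,dx=-\int_{\Omega }\phi ^{\prime }
\Big( e+\partial _{t}u\,\frac{x}{|x|}\cdot \nabla u\Big) dx-\int_{\Omega
}\phi \,a|\partial _{t}u|^{r+1}dx\leq 0.
\end{equation*}
Integrate over $[0,t]$, and then let $\phi $ tend to the indicator function
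of $(t,\infty )$.
\end{proof}

We need the theorem of Bardos, Lebeau and Rauch \cite{BLR} in its interior
form. See \cite[Theorem 1.8]{LLTT} for this form, and
\cite[Theorem 1.7]{BDL} for a version with no assumption on the order of
contact of geodesics with the boundary. If $M$ is not connected, the theorem
is applied to each of its finitely many components.

\begin{theoremA}
Let $M\subset \mathbb{R}^{d}$ be a bounded open set with smooth boundary, and
let $\omega _{1}$ satisfy GCC in $M$. There are $T,C>0$ such that every
solution $y\in C^{0}(\mathbb{R},H_{0}^{1}(M))\cap C^{1}(\mathbb{R},L^{2}(M))$
of $\partial _{t}^{2}y-\Delta y=0$ satisfies
\begin{equation*}
\int_{M}\left( |\nabla y(0)|^{2}+|\partial _{t}y(0)|^{2}\right) dx\leq
C\int_{0}^{T}\int_{\omega _{1}}|\partial _{t}y|^{2}dxds.
\end{equation*}
\end{theoremA}

For a solution of \eqref{system} we set
\begin{equation*}
Q(t)=\int_{\Omega }a\left( |\partial _{t}u|^{2}+|\partial _{t}u|^{2r}\right)
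dx.
\end{equation*}

\begin{proposition}
\label{prop obs}Suppose Hyp A, and GCC for $\omega $ in $\Omega $. There are
$T,C>0$ such that each solution of \eqref{system} satisfies
\begin{equation}
\int_{t}^{t+T}\Vert \partial _{t}u(s)\Vert ^{2}ds\leq
C\int_{t}^{t+T}Q(s)\,ds,\qquad t\geq 0.  \label{obs}
\end{equation}
\end{proposition}

\begin{proof}
Let $M=\Omega \cap B_{2L}$ and
$\omega _{1}=\overline{M}\cap (\omega \cup \{|x|>L\})$, so that
$a\geq \epsilon _{0}$ on $\omega _{1}$. As long as a generalized geodesic of
$\overline{M}$ stays in $\{|x|\leq L\}$, it is a generalized geodesic of
$\overline{\Omega }$. Hence $\omega _{1}$ satisfies GCC in $M$, and we take
$T$ from Theorem A.

Fix $\psi \in C_{c}^{\infty }(B_{2L})$ with $0\leq \psi \leq 1$ and $\psi =1$
on $B_{L}$. For $v\in L^{2}(\Omega )$, let $Kv\in H_{0}^{1}(M)$ be the
solution of
\begin{equation*}
-\Delta (Kv)=\Delta (\psi v)-\psi \Delta v=2\operatorname{div}(v\nabla \psi
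)-v\Delta \psi \quad \text{in }M.
\end{equation*}
The derivatives of $\psi $ vanish on $B_{L}$, so the last expression has
$H^{-1}(M)$ norm at most $C\Vert v\Vert _{L^{2}(|x|>L)}$. By Hyp A,
\begin{equation}
\Vert \nabla Kv\Vert _{L^{2}(M)}^{2}\leq C\int_{\Omega }a|v|^{2}dx.
\label{K}
\end{equation}
Put $w=\psi u+Ku$ and $z=\psi \partial _{t}u$. Then
$\Delta w=\psi \Delta u$, and therefore
\begin{equation*}
\partial _{t}w=z+K\partial _{t}u,\qquad
\partial _{t}z=\Delta w-\psi ag(\partial _{t}u).
\end{equation*}
Thus $(w,z)$ solves the Dirichlet wave equation in $M$, written as a first
order system in $\mathcal{H}=H_{0}^{1}(M)\times L^{2}(M)$, with source
$F=(K\partial _{t}u,-\psi ag(\partial _{t}u))$. We give $\mathcal{H}$ the
energy norm, for which the free wave group is unitary. By \eqref{K} and the
boundedness of $a$, we have $\Vert F\Vert _{\mathcal{H}}^{2}\leq CQ$.

Fix $t\geq 0$ and write $A=\int_{t}^{t+T}Q\,ds$. Let $y$ be the free wave in
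$M$ with $(y,\partial _{t}y)=(w,z)$ at time $t$. For $s\in [t,t+T]$,
Duhamel's formula gives
\begin{equation}
\Vert z(s)-\partial _{t}y(s)\Vert _{L^{2}(M)}^{2}\leq \Big(
\int_{t}^{t+T}\Vert F\Vert _{\mathcal{H}}\Big) ^{2}\leq CA.  \label{duhamel}
\end{equation}
The energy of $y$ is constant, and
$|z|^{2}\leq \epsilon _{0}^{-1}a|\partial _{t}u|^{2}$ on $\omega _{1}$. So
Theorem A and \eqref{duhamel} yield
\begin{equation*}
\Vert \partial _{t}y(s)\Vert _{L^{2}(M)}^{2}\leq
C\int_{t}^{t+T}\!\!\int_{\omega _{1}}|\partial _{t}y|^{2}\leq
C\int_{t}^{t+T}\!\!\int_{\omega _{1}}|z|^{2}+CA\leq CA.
\end{equation*}
Using \eqref{duhamel} again, $\Vert z(s)\Vert _{L^{2}(M)}^{2}\leq CA$ on
$[t,t+T]$. Finally
$\Vert \partial _{t}u\Vert ^{2}\leq \Vert z\Vert _{L^{2}(M)}^{2}+\epsilon
_{0}^{-1}Q$ by Hyp A, and integration gives \eqref{obs}.
\end{proof}

\section{Proof of Theorem \ref{thm log}}

\subsection{Preliminary results}

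For a linear damping, the product $g(\partial _{t}u)u$ is a time derivative.
The next inequality replaces this fact when $r>1$.

\begin{lemma}
\label{lemma real}For all real $v$ and $\xi $,
\begin{equation*}
g(\xi )v-\frac{r-1}{r+1}|\xi |^{r+1}\leq g(v)\xi +|v|^{r+1}.
\end{equation*}
\end{lemma}

\begin{proof}
The case $\xi =0$ is clear. Multiplying $(v,\xi )$ by a real number
$c\neq 0$ multiplies both sides by $|c|^{r+1}$, so we may take $\xi =1$. If
$v\leq 0$, the claim follows from $|v|^{r}\leq |v|+|v|^{r+1}$. If $v\geq 0$,
it follows from
\begin{equation*}
\max_{v\geq 0}\,(v-v^{r})=(r-1)\,r^{-\frac{r}{r-1}}\leq \frac{r-1}{r+1},
\end{equation*}
where we used Bernoulli's inequality $(1+(r-1))^{\frac{r}{r-1}}\geq 1+r$.
\end{proof}

We can now compare the energy with its kinetic part. No geometric hypothesis
is needed for this.

\begin{lemma}
\label{lemma X}Let $u$ solve \eqref{system}, put $\xi =u/(1+t)$ and define
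\begin{equation*}
X(t)=(1+t)\int_{\Omega }\left( \frac{|\nabla u|^{2}+|\partial _{t}u+\xi
|^{2}}{2}+\frac{a|\xi |^{r+1}}{r+1}\right) dx\geq 0.
\end{equation*}
Then $X^{\prime }+E_{u}\leq \frac{5}{2}\Vert \partial _{t}u\Vert ^{2}$ almost
everywhere. Consequently
\begin{equation}
\int_{0}^{t}E_{u}\,ds\leq CI+\frac{5}{2}\int_{0}^{t}\Vert \partial
_{t}u\Vert ^{2}ds,\qquad t\geq 0.  \label{mean energy}
\end{equation}
\end{lemma}

\begin{proof}
Expanding the square, we have
\begin{equation*}
X=(1+t)E_{u}+\int_{\Omega }u\,\partial _{t}u\,dx+\frac{\Vert u\Vert ^{2}}
{2(1+t)}+\int_{\Omega }\frac{a|u|^{r+1}}{(r+1)(1+t)^{r-1}}\,dx.
\end{equation*}
The four terms are locally Lipschitz in $t$. Writing $v=\partial _{t}u$,
their derivatives are, in order,
\begin{gather*}
E_{u}-(1+t)D, \\
2\Vert v\Vert ^{2}-2E_{u}-\int_{\Omega }ag(v)u\,dx, \\
\int_{\Omega }\Big( \xi v-\frac{\xi ^{2}}{2}\Big) dx\leq \frac{1}{2}\Vert
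v\Vert ^{2}, \\
(1+t)\int_{\Omega }a\Big( g(\xi )v-\frac{r-1}{r+1}|\xi |^{r+1}\Big) dx\leq
\int_{\Omega }ag(v)u\,dx+(1+t)D.
\end{gather*}
We used \eqref{energy} in the first line, the equation in the second and
Lemma \ref{lemma real} in the fourth. In the sum all terms containing $a$
cancel, which leaves $X^{\prime }\leq -E_{u}+\frac{5}{2}\Vert v\Vert ^{2}$.
Since $X(t)\geq 0$ and $X(0)\leq CI$, integration gives \eqref{mean energy}.
\end{proof}

All three theorems follow from the next proposition. We set
\begin{equation*}
\theta =\frac{2}{r-1}\geq d,\qquad \sigma =\frac{p-2r}{r-1}>0.
\end{equation*}

\begin{proposition}
\label{prop weight}Suppose Hyp A, and GCC for $\omega $ in $\Omega $. Let
$\varphi \in C^{2}([0,\infty ))$ satisfy $\varphi >0$, $\varphi ^{\prime }>0$
and $\varphi ^{\prime \prime }\leq 0$. Put $h=\varphi ^{\prime }/\varphi $
and assume that
\begin{equation}
\int_{0}^{\infty }\varphi ^{\prime }(s)\left( s^{d}h(s)^{\theta
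}+h(s)^{\sigma }\right) ds<\infty .  \label{condition}
\end{equation}
Then there is a constant $C$ such that each solution of \eqref{system}
satisfies
\begin{equation*}
\varphi (t)E_{u}(t)\leq C\Big( I+\int_{\Omega }\varphi (|x|)\,e(0,x)\,dx
\Big) ,\qquad t\geq 0.
\end{equation*}
\end{proposition}

\begin{proof}
Cut $[0,t]$ into intervals of length $T$ and one shorter interval. Use
\eqref{obs} on the former and
$\Vert \partial _{t}u\Vert ^{2}\leq 2E_{u}(0)$ on the latter. Then
\eqref{mean energy} gives a constant $\kappa >0$ such that
\begin{equation*}
\Phi (t):=\int_{0}^{t}(E_{u}-\kappa Q)\,ds\leq CI\qquad \text{for all }t\geq 0.
\end{equation*}
Since $\varphi ^{\prime }>0$ and $\varphi ^{\prime \prime }\leq 0$, it
follows that
\begin{equation*}
\int_{0}^{t}\varphi ^{\prime }(E_{u}-\kappa Q)\,ds=\varphi ^{\prime }(t)\Phi
(t)-\int_{0}^{t}\varphi ^{\prime \prime }\Phi \,ds\leq C\varphi ^{\prime
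}(0)I.
\end{equation*}
Together with \eqref{energy}, this yields
\begin{equation}
\varphi (t)E_{u}(t)=\varphi (0)E_{u}(0)+\int_{0}^{t}(\varphi ^{\prime
}E_{u}-\varphi D)\,ds\leq CI+\int_{0}^{t}(\kappa \varphi ^{\prime }Q-\varphi
D)\,ds.  \label{weighted}
\end{equation}

It remains to compare $Q$ with $D$. For $v\geq 0$ and $m>0$,
\begin{equation*}
v^{2}\leq \frac{v^{r+1}}{m}+m^{\theta },\qquad
v^{2r}\leq \frac{v^{r+1}}{m}+m^{\sigma }v^{p}.
\end{equation*}
To check the first inequality, distinguish whether or not $v^{r-1}\geq m$;
for the second, whether or not $v^{r-1}\leq 1/m$. Take
$v=|\partial _{t}u(s,x)|$. We bound $v^{2}$ by the first inequality where
$|x|\leq 2s$, and its integral over $|x|>2s$ by Proposition \ref{prop cone}.
We bound $v^{2r}$ by the second inequality and use \eqref{Lp}. The result is
\begin{equation*}
Q(s)\leq \frac{2}{m}D(s)+Cs^{d}m^{\theta }+CIm^{\sigma }+C\int_{\Omega \cap
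\{|x|>s\}}e(0,x)\,dx.
\end{equation*}
Choose $m=2\kappa h(s)$. Then $2\kappa \varphi ^{\prime }/m=\varphi $, and
since $I\geq 1$ we get
\begin{equation*}
\kappa \varphi ^{\prime }Q-\varphi D\leq CI\varphi ^{\prime }\left(
s^{d}h^{\theta }+h^{\sigma }\right) +C\varphi ^{\prime }\int_{\Omega \cap
\{|x|>s\}}e(0,x)\,dx.
\end{equation*}
Insert this in \eqref{weighted}. The first term contributes at most $CI$, by
\eqref{condition}. The second contributes at most
$C\int_{\Omega }\varphi (|x|)e(0,x)\,dx$, by Fubini's theorem and
$\int_{0}^{|x|}\varphi ^{\prime }ds\leq \varphi (|x|)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm log}}

Let $b=\exp (\gamma +1)$, $\ell (s)=\ln (b+s)$ and $\varphi =\ell ^{\gamma }$.
Then
\begin{equation*}
\varphi ^{\prime }=\frac{\gamma \ell ^{\gamma -1}}{b+s}>0,\qquad
\varphi ^{\prime \prime }=\frac{\gamma \ell ^{\gamma -2}(\gamma -1-\ell )}
{(b+s)^{2}}<0,\qquad h=\frac{\gamma }{(b+s)\ell }.
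\end{equation*}
The integrand in \eqref{condition} is therefore at most
\begin{equation*}
C(b+s)^{-1-(\theta -d)}\,\ell ^{\gamma -1-\theta }+C(b+s)^{-1-\sigma }\,\ell
^{\gamma -1-\sigma }.
\end{equation*}
The second term is integrable because $\sigma >0$. If $r<1+\frac{2}{d}$, the
first is integrable because $\theta >d$. If $r=1+\frac{2}{d}$, then
$\theta =d$, and it is integrable because $\gamma <\theta $. So Proposition
\ref{prop weight} applies. We have $\varphi (t)\geq (\ln (2+t))^{\gamma }$,
and $\varphi (|x|)\leq C(\ln (1+q(x)))^{\gamma }$ because
$q(x)\geq \max (1,|x|)$. The theorem follows. \qed

\section{Proof of Theorem \ref{thm poly}}

Let $\varphi (s)=(1+\alpha s)^{\gamma }$. As $0<\gamma \leq 1$, we have
$\varphi ^{\prime }>0$ and $\varphi ^{\prime \prime }\leq 0$. Here
$h=\alpha \gamma /(1+\alpha s)$, so the integrand in \eqref{condition} is at
most
\begin{equation*}
C(1+s)^{\gamma -1-(\theta -d)}+C(1+s)^{\gamma -1-\sigma }.
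\end{equation*}
Since $\theta -d=\frac{d+2-dr}{r-1}$, both terms are integrable by
\eqref{range}. We conclude by Proposition \ref{prop weight} and the bound
$\varphi (|x|)\leq (1+\alpha q(x))^{\gamma }$. \qed

\section{Proof of Theorem \ref{thm compact}}

For data supported in $B_{R}$ we have $I_{1}\leq C(1+R)^{\gamma }I$, with $C$
independent of $R$. Since $\gamma \leq 1$ and the energy is nonincreasing,
Theorem \ref{thm poly} gives
\begin{equation*}
(R+\alpha t)^{\gamma }E_{u}(t)\leq R^{\gamma }E_{u}(0)+(1+\alpha t)^{\gamma
}E_{u}(t)\leq C(1+R)^{\gamma }I.
\end{equation*}
This is the required estimate, with $C_{2}=C(1+1/R)^{\gamma }$. \qed

\end{document}
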